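\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=26mm]{geometry}
\setlist[enumerate]{label=(\roman*)}

\renewcommand{\Re}{\mathop{\rm Re}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\condS}[1]{\ensuremath{\mathrm{(S)}_{#1}}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large \bf Yaglom limits and periodic orbits for standard processes with no negative jumps at a non-entrance boundary}
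\end{center}
\begin{center}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We study the law of a standard process with no negative jumps conditioned not to hit zero, in the case where there is a continuum of quasi-stationary distributions.
We prove a dichotomy, which is decided by the scale function with a complex parameter.
Either the conditioned evolution has a non-constant periodic orbit, or, outside a set of times of density zero, every initial distribution approaches the closure of the family of quasi-stationary distributions.
In the second case the Yaglom limit exists in the same sense, and we determine its domain of attraction.
The exceptional times cannot be removed: there is a process whose conditioned law, from any starting point, has every quasi-stationary distribution as a limit point.
\end{abstract}

\section{Introduction}

Let $X$ be a Markov process on $[0,\infty)$, killed at the hitting time $\tau$ of $0$.
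Under conditioning on survival, an initial distribution $\mu$ on $(0,\infty)$ evolves as
\begin{align*}
\mu_t := \bP_\mu[X_t \in \cdot \mid \tau > t] \quad (t \geq 0).
\end{align*}
The fixed points of this evolution are the quasi-stationary distributions (QSDs), and a limit of $\mu_t$ for a point mass $\mu$ is called a Yaglom limit (see, e.g., \cite{CMS}).

For standard processes with no negative jumps, Noba and Yamato \cite{NY} found all the fixed points by means of the scale functions $W^{(q)}$ of \cite{Noba}.
If $\infty$ is an entrance boundary, there is exactly one QSD, and under a continuity assumption it is the Yaglom limit (see also \cite{Y24}).
If $\infty$ is non-entrance and the decay parameter $\lambda_0$ is positive, the QSDs form a continuum $\{\nu_\lambda\}_{\lambda \in (0,\lambda_0]}$, and \cite{NY} does not say which of them, if any, describes the process at large times.
We take up this question for the whole class, with no assumption of symmetry or ellipticity and no restriction on the upward jumps.

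\subsection{Convergence to quasi-stationary distributions}

One expects the Yaglom limit to exist and to be the minimal QSD $\nu_{\lambda_0}$.
Results of this kind are known for diffusions and birth-and-death processes, where spectral theory is available (\cite{Mandl,KS,vD}), for uniformly irreducible and aperiodic chains with bounded jumps (\cite{Kesten}), and for L\'evy processes under conditions on the tails (\cite{KP}).
See also \cite{Cerf} for chains with one exit state and \cite{SW} for refracted L\'evy processes.
For general chains the limit may fail to exist (\cite{Kesten}) or depend on the starting point (\cite{FM}).
Domains of attraction have been studied for particular models (\cite{MPS,LS,Y22,Tough,Pollett}).

We show that the expected answer is false for processes with no negative jumps, and we find what replaces it.
Say that a limit holds \textit{in density} if it holds as $t \to \infty$ outside a set of times of density zero.
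We call the boundary $\infty$ \textit{spreading} if
\begin{align}
\lim_{x \to \infty} \frac{\bE_x[\e^{(\lambda + i\theta)\tau}]}{\bE_x[\e^{\lambda\tau}]} = 0 \quad (0 < \lambda < \lambda_0,\ \theta \in \bR \setminus \{0\}). \label{intro}
\end{align}
The entrance condition concerns the size of the time needed to come down from a high level, whereas \eqref{intro} concerns its fluctuations.
For Brownian motion with negative drift the boundary is spreading, and for the Ornstein--Uhlenbeck process it is not.
Our main results are as follows.
\begin{itemize}
\item If $\infty$ is spreading, then for \textit{every} initial distribution the distance from $\mu_t$ to $\{\nu_\lambda\}_{\lambda \in (0,\lambda_0]} \cup \{\delta_\infty\}$ tends to zero in density.
Otherwise $t \mapsto \mu_t$ is periodic and non-constant for some $\mu$.
The two cases are told apart by the growth of $W^{(q)}(0,\cdot)$ for complex $q$ (Theorem \ref{thm:dichotomy}).
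\item If $\infty$ is spreading, or if $X$ is $\lambda_0$-recurrent and non-lattice, then $\mu_t \to \nu_{\lambda_0}$ in density if and only if $\bE_\mu[\e^{\lambda\tau}] < \infty$ for all $\lambda < \lambda_0$.
This covers all point masses (Theorem \ref{thm:yaglom}).
\item Both the condition and the mode of convergence are sharp.
If $\infty$ is not spreading, a change of the process near $0$ leaves it without a Yaglom limit even in density.
If $\infty$ is spreading, it can still happen that every QSD is a limit point of $\mu_t$ for every point mass $\mu$ (Theorem \ref{thm:sharp}).
\end{itemize}
Theorem \ref{thm:alltimes} describes what remains true along all times.

\subsection{A Choquet--Deny type theorem}

The time needed to come down from a level $x$ is infinitely divisible, and up to a negligible error it is an independent summand of $\tau$ under any initial distribution.
Hence every limit of the shifted and normalized survival function is divisible, in the sense of convolution, by a large family of compound Poisson laws.
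Our main tool, Theorem \ref{thm:CD}, says that a monotone function with this property is a mixture of exponentials.
It takes the place of the ratio limit theorem of Kingman and Orey \cite{KO}, which needs uniform aperiodicity.

Several ideas are borrowed.
Conditions like \eqref{intro} appear in the study of tail events of sums of independent random variables (\cite{Orey,CW,BV}).
Those works concern bounded harmonic functions, while our functions are unbounded.
For diffusions, the role of the variance of passage times in the space-time boundary is known from \cite{Roesler,BS}.
Our periodic orbits are analogous to the periodic factors in the QSDs of Galton--Watson processes (see \cite{Maillard}).
Lemma \ref{lem:kronecker} is proved by Banaszczyk's method of Gaussian sums over lattices \cite{Ban}.
The reduction of the convergence of $\mu_t$ to the tail of $\tau$ was carried out for diffusions in \cite{Y22}.
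Tough \cite{Tough} used, for a particle system, the principle that a killing rate which is maximal on average is maximal almost always.
The lacunary construction in Section \ref{section:examples} is in the spirit of Dyson's counterexample to the strong ratio limit property (see \cite{Chung}).

\subsection{Outline}

Section \ref{section:prelim} fixes the setting and introduces a L\'evy measure attached to the boundary.
Section \ref{section:CD} contains the Choquet--Deny type theorem and does not involve the process.
In Section \ref{section:tail} we apply it to the survival function and pass from the lifetime to the position.
The main theorems are stated at the beginning of Section \ref{section:main} and proved in the rest of that section.
Appendix \ref{appendix} contains the postponed proof of an approximation lemma.

\section{Preliminary} \label{section:prelim}

Throughout, $X = (X_t,\bP_x)$ is a standard process on $[0,\infty)$ whose paths have no negative jumps.
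We write $\tau_x$ and $\tau_x^+$ for the hitting times of $\{x\}$ and $[x,\infty)$, and $\tau := \tau_0$.
Our assumptions are those of the non-entrance case in \cite[Section 5]{NY}:
\begin{enumerate}[label=(A\arabic*)]
\item The map $(x,y) \mapsto \bE_x[\e^{-\tau_y}]$ is Borel measurable.
\item $\bP_x[\tau < \infty] = 1$ for all $x$, and $\bP_x[\tau_y < \tau] > 0$ for all $x,y > 0$.
\item There is a reference measure $m$, that is, a Radon measure whose null sets are exactly the sets of potential zero.
\item $\lambda_0 := \sup\{\lambda \geq 0 \mid \bE_x[\e^{\lambda\tau}] < \infty\}$ is positive, and $\sup_{x > 0}\bE_x[\tau] = \infty$.
\end{enumerate}
The number $\lambda_0$ is finite and does not depend on $x > 0$, and the last condition means that $\infty$ is non-entrance (\cite[Propositions 5.1 and 5.5]{NY}).
Initial distributions are probability measures on $(0,\infty)$.
Convergence of distributions is weak convergence on the compact space $[0,\infty]$, for which we fix a metric.

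\subsection{Scale functions and quasi-stationary distributions}

For $x > 0$ and $\Re q > -\lambda_0$, set
\begin{align*}
P_t\phi(x) := \bE_x[\phi(X_t), \tau > t], \quad R^{(q)} := \int_0^\infty \e^{-qt}P_t\,dt, \quad g^{(q)}(x) := \bE_x[\e^{-q\tau}].
\end{align*}
A \textit{test function} is a bounded Borel function on $[0,\infty]$ which vanishes outside a bounded set.
Let $W^{(q)}(x,y)$ be the scale function, which is zero for $x > y$, and let $W := W^{(0)}$. We use the notation
\begin{gather*}
f \otimes g(x,y) := \int_{(x,y)} f(x,u)g(u,y)m(du), \qquad \overline{W}(x,y) := \int_{(x,y)}W(x,u)m(du), \\
\cW^{(q)}\phi(x) := \int_{(x,\infty)}W^{(q)}(x,y)\phi(y)m(dy), \qquad \cW := \cW^{(0)}.
\end{gather*}
We need the following facts from \cite{NY}.
The first three are in its Sections 2 and 3 (the third is due to \cite{Noba}), and the last two are in its Sections 4 and 5.
\begin{enumerate}[label=(F\arabic*)]
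\item $\overline{W}(x,y) < \infty$, and $W^{(q)} = \sum_{k \geq 0}q^kW^{\otimes(k+1)}$ is entire in $q$, with $W^{\otimes(k+1)} \leq W\,\overline{W}^k/k!$.
Moreover $W^{(q)} - W^{(r)} = (q-r)W^{(q)} \otimes W^{(r)}$ for all complex $q,r$.
\item The measure $m$ has full support.
For $q \geq 0$ and $y>0$, the function $W^{(q)}(\cdot,y)$ is positive, continuous and non-increasing on $[0,y)$, and $\int_{(x,y]}W(x,u)m(du) \to 0$ as $x \uparrow y$.
\item Put $Z^{(q)}(x,y) := 1 + q\int_{(x,y)}W^{(q)}(x,u)m(du)$. For $q \geq 0$ and $0 \leq x < y < z$,
\begin{align*}
\bE_y[\e^{-q\tau_x}, \tau_x < \tau_z^+] &= \frac{W^{(q)}(y,z)}{W^{(q)}(x,z)}, \\
\bE_y[\e^{-q\tau_z^+}, \tau_z^+ < \tau_x] &= Z^{(q)}(y,z) - \frac{W^{(q)}(y,z)}{W^{(q)}(x,z)}Z^{(q)}(x,z).
\end{align*}
\item For $\Re q > -\lambda_0$, $x > 0$ and a test function $\phi$,
\[
R^{(q)}\phi(x) = g^{(q)}(x)\,\cW^{(q)}\phi(0) - \cW^{(q)}\phi(x).
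\]
\item $W^{(q)}(0,y) > 0$ for $y > 0$ and real $q \geq -\lambda_0$.
The QSDs are exactly the measures $\nu_\lambda(dy) := \lambda W^{(-\lambda)}(0,y)m(dy)$ on $(0,\infty)$ with $\lambda \in (0,\lambda_0]$, and $\nu_\lambda P_t = \e^{-\lambda t}\nu_\lambda$.
\end{enumerate}
We put $\nu_0 := \delta_\infty$ and $\overline{\cQ} := \{\nu_a\}_{a \in [0,\lambda_0]}$.
By (F1), the map $a \mapsto \nu_a$ is continuous on $[0,\lambda_0]$, so $\overline{\cQ}$ is compact.

\begin{Lem} \label{lem:continuity}
Let $q > 0$ and let $\phi$ be a test function.
Then $g^{(q)}$ and $R^{(q)}\phi$ extend continuously to $[0,\infty]$, with $g^{(q)}(0) = 1$ and $g^{(q)}(\infty) = R^{(q)}\phi(0) = R^{(q)}\phi(\infty) = 0$.
\end{Lem}

\begin{proof}
Put $g^{(q)}(0) := 1$. For $0 \leq x < y < z$, the strong Markov property and (F3) give
\begin{align*}
1 \geq \frac{g^{(q)}(y)}{g^{(q)}(x)} = \bE_y[\e^{-q\tau_x}] \geq \frac{W^{(q)}(y,z)}{W^{(q)}(x,z)}.
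\end{align*}
So $g^{(q)}$ is non-increasing, and continuous by (F2).
If $\inf g^{(q)} > 0$, then $\inf_x \bP_x[\tau \leq t] > 0$ for some $t$, and the Markov property makes $\bE_x[\tau]$ bounded, contrary to (A4).
By (F2) and dominated convergence, $\cW$ maps test functions to continuous test functions.
The same holds for $\cW^{(q)}$, because $\cW^{(q)}\phi = \cW(\phi + q\cW^{(q)}\phi)$. Now use (F4).
\end{proof}

\subsection{Passage times and the L\'evy measure of the boundary}

For $0 \leq x < y$, let $\rho_{x,y}$ be the law of $\tau_x$ under $\bP_y$.
Then $\rho_{x,z} = \rho_{x,y} * \rho_{y,z}$ for $x<y<z$.
By Lemma \ref{lem:continuity}, $\rho_{x,y} \to \delta_0$ as $y - x \to 0$, uniformly for bounded $y$.
Hence $\rho_{x,y}$ is infinitely divisible (\cite[Theorem 9.3]{Sato}), and the L\'evy measures satisfy $N_{x,z} = N_{x,y} + N_{y,z}$.
Define
\begin{align*}
N := \lim_{x \to \infty}N_{0,x}, \qquad I(\lambda,\theta) := \int_0^\infty (1 - \cos\theta b)\,\e^{\lambda b}N(db) \in [0,\infty] \quad (\lambda,\theta \in \bR).
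\end{align*}
The measure $N$ is an increasing limit and may be infinite on compact sets.
For $\lambda < \lambda_0$, the L\'evy--Khintchine formula (\cite[Theorem 25.17]{Sato}) gives
\begin{align}
\frac{|g^{(-\lambda - i\theta)}(x)|}{g^{(-\lambda)}(x)} = \exp\Big( -\int_0^\infty (1 - \cos\theta b)\,\e^{\lambda b}N_{0,x}(db) \Big) \downarrow \e^{-I(\lambda,\theta)} \quad (x \to \infty). \label{LK}
\end{align}
For $\lambda \in \bR$ we consider the condition
\begin{align*}
\condS{\lambda}: \quad I(\lambda,\theta) = \infty \quad \text{for every } \theta \neq 0.
\end{align*}
It becomes weaker as $\lambda$ increases.

\section{A Choquet--Deny type theorem} \label{section:CD}

For a finite signed measure $n$ with compact support, put $\Exp(n) := \sum_{k \geq 0}n^{*k}/k!$.
Its total variation measure has all exponential moments, and $\Exp(n) * \Exp(-n) = \delta_0$.
For $n \geq 0$ it is a multiple of a compound Poisson law, so $\Exp(-n) * u \geq 0$ says that $u$ is the convolution of this law with a non-negative function.

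\begin{Thm} \label{thm:CD}
Let $n_1 \leq n_2 \leq \cdots$ be finite positive measures with compact support in $(0,\infty)$, and let $M$ be their limit.
Suppose that for some $\eps > 0$
\begin{align}
\int_0^\infty (1 - \cos\theta b)\,\e^{-\eps b}M(db) = \infty \quad \text{for every } \theta \neq 0. \label{Mcond}
\end{align}
Let $u: \bR \to (0,\infty)$ be continuous and non-increasing, with $u(s-1) \leq Ku(s)$ for a constant $K$, and suppose $\Exp(-n_i) * u \geq 0$ for every $i$.
Then $u(s) = \int_{[0,\infty)}\e^{-as}\pi(da)$ for a finite positive measure $\pi$.
\end{Thm}

We will show that the kernel $u(s+s')$ is positive semidefinite, by exhibiting it as a limit of Gram matrices.
Let $n$ be one of the $n_i$.
A \textit{block} for $n$ is a finite, possibly empty, list $\mathbf{w} = (w_1,\dots,w_j)$ of bounded non-negative functions such that each $w_p$ vanishes outside an interval of length at most one and $\int w_p\,dn = 1$.
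Its \textit{law} is the probability measure $(w_1n) * \cdots * (w_jn)$, and its \textit{cost} is $\|w_1 + \cdots + w_j\|_{L^2(n)}$.
The empty block has law $\delta_0$ and cost $0$.

\begin{Lem} \label{lem:gram}
Fix $s \in \bR$. There are a measure $Q$ and functions $R_{\mathbf{w}} \in L^2(Q)$, indexed by the blocks for $n$, with the following property.
If $\mathbf{w},\mathbf{w}'$ have laws $A,A'$ and costs at most $c$, then
\begin{align*}
A * A' * u(s) \leq \int R_{\mathbf{w}}R_{\mathbf{w}'}\,dQ \leq \e^{Kc^2}A * A' * u(s).
\end{align*}
\end{Lem}

\begin{proof}
Put $v := \Exp(-n) * u \geq 0$, so that $u = \Exp(n) * v$.
Let $Q$ be the measure on finite sequences $(b_1,\dots,b_k)$, $k \geq 0$, given by
\[
\frac{1}{k!}\,v(s - b_1 - \cdots - b_k)\,n(db_1)\cdots n(db_k).
\]
For any list $\mathbf{f} = (f_1,\dots,f_j)$ of bounded non-negative functions, let $R_{\mathbf{f}} := \sum f_1(b_{l_1})\cdots f_j(b_{l_j})$, summed over distinct $l_1,\dots,l_j \leq k$.
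There are $k!/(k-j)!$ terms, and so
\begin{align}
\int R_{\mathbf{f}}\,dQ = (f_1n) * \cdots * (f_jn) * u(s). \label{mecke}
\end{align}
Sort the terms of $R_{\mathbf{w}}R_{\mathbf{w}'}$ according to which indices coincide.
The product becomes a sum of functions $R_{\mathbf{f}}$, one for each partial matching between the entries of $\mathbf{w}$ and those of $\mathbf{w}'$.
Here $\mathbf{f}$ consists of the unmatched entries and of the products $w_pw'_r$ of the matched pairs.
The empty matching contributes $A * A' * u(s)$, which gives the lower bound.

If $b,b_1$ lie in the interval carrying $w_p$ and $b_2 > 0$, then $u(y-b) \leq Ku(y-b_1) \leq Ku(y-b_1-b_2)$ for all $y$.
With the inner product of $L^2(n)$, it follows that
\begin{align*}
(w_pw'_rn) * u \leq K\langle w_p,w'_r\rangle\,(w_pn) * (w'_rn) * u.
\end{align*}
We apply this to each matched pair in \eqref{mecke}.
The sum over all matchings is then at most $A * A' * u(s)\prod_{p,r}(1 + K\langle w_p,w'_r\rangle)$, and the product is at most $\e^{Kc^2}$.
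\end{proof}

To construct blocks we need a quantitative form of Kronecker's theorem.
Its proof is given in Appendix \ref{appendix}.
We use the conventions $\infty \cdot 0 = 0$ and $1/\infty = 0$.

\begin{Lem} \label{lem:kronecker}
Let $m_k \in \bR$, $M_k \in (0,\infty]$ and $\gamma_k > 0$, where $k$ runs over a set of positive integers.
Suppose $\sum_k\gamma_k < \infty$ and $\sum_k\gamma_k^3M_k(1 - \cos\theta m_k) = \infty$ for every $\theta \neq 0$.
Then for every $h \in \bR$ and $\eta > 0$ there are integers $j_k$, only finitely many of them non-zero, such that
\begin{align*}
\Big| h - \sum_kj_km_k \Big| + \sum_k|j_k|M_k^{-1/2} < \eta.
\end{align*}
\end{Lem}

\begin{Lem} \label{lem:blocks}
Assume \eqref{Mcond}, and let $h,\eta > 0$.
Then for some $i$ there are two blocks for $n_i$, with laws $A$ and $B$, such that the two costs, the two variances and $|\mathrm{mean}(A) - \mathrm{mean}(B) - h|$ are all at most $\eta$.
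\end{Lem}

\begin{proof}
For $\delta \in (0,1]$ and $k \geq 0$, let $J_k := (k\delta,(k+1)\delta]$ and $v_{k,i} := \int_{J_k}(b - c_{k,i})^2n_i(db)$.
Here $c_{0,i} := 0$, and for $k \geq 1$ the point $c_{k,i}$ is the barycenter of $n_i$ on $J_k$ (any point of $J_k$ if $n_i(J_k) = 0$).

\textit{Case 1: $\sup_{k,i}v_{k,i} = \infty$ for every $\delta$.}
Take $\delta$ small, and then $k,i$ such that $v := v_{k,i}$ is large.
Write $c := c_{k,i}$ and $\psi(b) := (h/v)(b-c)1_{J_k}(b)$. Then
\begin{align*}
\int b\,\psi\,dn_i = h, \quad \int\psi^2dn_i = \frac{h^2}{v}, \quad \int(b-c)^2|\psi|\,dn_i \leq \delta h, \quad \int|\psi|\,dn_i \geq \frac{h}{\delta}.
\end{align*}
The positive and negative parts $\psi^{\pm}$ have the same integral if $k \geq 1$, and $\psi^- = 0$ if $k = 0$.
So $j^* := \int\psi^+dn_i \geq h/(2\delta)$.
Let $j := \lceil j^*\rceil$ and $r := j/j^* \in [1,1+2\delta/h]$.
The first block consists of $j$ copies of $\psi^+/j^*$.
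The second consists of $j$ copies of $\psi^-/j^*$ if $k \geq 1$, and is empty if $k = 0$.
The costs are at most $rh/\sqrt{v}$, the variances are at most $r\delta h$, and the means differ by $rh$.

\textit{Case 2: $v := \sup_{k,i}v_{k,i} < \infty$ for some $\delta$.}
Let $m_k$ be a limit point of $(c_{k,i})_i$, and put $M_k := M(J_k)$.
Since the $n_i$ increase, $\int_{J_k}(b-m_k)^2M(db) \leq v$.
We have $m_0 = 0$ and $1 - \cos\theta b \leq 2(1 - \cos\theta m_k) + \theta^2(b-m_k)^2$, so \eqref{Mcond} yields
\begin{align*}
\sum_{k \geq 1}\e^{-\eps\delta k}M_k(1 - \cos\theta m_k) = \infty \quad (\theta \neq 0).
\end{align*}
Apply Lemma \ref{lem:kronecker} to the indices $k \geq 1$ with $M_k > 0$, with $\gamma_k := \e^{-\eps\delta k/3}$ and a small $\eta'$ in place of $\eta$.
Choose $i$ so large that $L_k := n_i(J_k)$ satisfies $\sum_{j_k \neq 0}|j_k|L_k^{-1/2} < \eta'$.
Put $|j_k|$ copies of $1_{J_k}/L_k$ into the first block if $j_k > 0$, and into the second if $j_k < 0$.
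The probability measure $1_{J_k}n_i/L_k$ has second moment at most $v/L_k$ about $m_k$.
Hence the costs are at most $\eta'$, the variances are at most $v\eta'^2$, and the difference of the means is within $(1+\sqrt{v})\eta'$ of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CD}]
Fix $s \in \bR$, $h > 0$ and an integer $d \geq 1$, and take the two blocks of Lemma \ref{lem:blocks}.
For $0 \leq p \leq d$, let $\mathbf{w}_p$ be the concatenation of $p$ copies of the first block and $d-p$ copies of the second.
Its cost is at most $d\eta$. Denote its law by $A_p$, and put $s' := s + 2d\,\mathrm{mean}(B)$.

If $Y$ has law $A_p * A_{p'}$, then $s' - Y \to s - (p+p')h$ in $L^2$ as $\eta \to 0$.
Moreover $Y - \bE[Y]$ is a sum of independent centered variables bounded by one, so that $\bE[\e^{r(Y - \bE[Y])}] \leq \exp(\e^{|r|}\mathrm{Var}(Y))$ for all real $r$.
Since $u$ is continuous and grows at most exponentially, $A_p * A_{p'} * u(s') \to u(s - (p+p')h)$.
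By Lemma \ref{lem:gram} at the point $s'$, the matrix $(u(s - (p+p')h))_{0 \leq p,p' \leq d}$ is a limit of Gram matrices, and is therefore positive semidefinite.

As $s$, $h$ and $d$ are arbitrary and $u$ is continuous, the kernel $u(s_1+s_2)$ is positive semidefinite on $\bR$.
By the Bernstein--Widder theorem \cite{W34}, a continuous function with this property is the two-sided Laplace transform of a positive measure.
That measure is carried by $[0,\infty)$ because $u$ is non-increasing.
\end{proof}

\section{Some results on the tail of the lifetime} \label{section:tail}

We first show that staying below a fixed level is exponentially less likely than surviving.

\begin{Lem} \label{lem:confine}
For every $x > 0$ there are $C,\eps > 0$ such that $\bP_y[\tau \wedge \tau_x^+ > t] \leq C\e^{-(\lambda_0+\eps)t}$ for all $y \in (0,x)$ and $t \geq 0$.
\end{Lem}

\begin{proof}
By (F3), for $q \geq 0$,
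\begin{align*}
\bE_y[\e^{-q(\tau \wedge \tau_x^+)}] = Z^{(q)}(y,x) + \frac{W^{(q)}(y,x)}{W^{(q)}(0,x)}\big(1 - Z^{(q)}(0,x)\big).
\end{align*}
By (F1) and (F5), there is $\eps > 0$, independent of $y$, such that the right side is analytic at every real $q > -\lambda_0 - 2\eps$.
The Laplace transform of a positive measure is singular at its abscissa of convergence (\cite[Chapter II, Theorem 5b]{W41}).
So the identity holds at $q = -\lambda_0 - \eps$, where the right side is bounded in $y$ by (F1) and (F2).
\end{proof}

For fixed $x > 0$, let $S_h := \inf\{t \geq h \mid X_t = x\}$ and $\kappa(h) := \bP_x[S_h < \tau]$.
We will often use that a path which does not visit $x$ during $[t,\tau)$ stays in $(0,x)$ during that time.

\begin{Lem} \label{lem:return}
For every $\delta > 0$ there is $c > 0$ such that $\kappa(h) \geq c\,\e^{-(\lambda_0+\delta)h}$ for all $h \geq 0$.
\end{Lem}

\begin{proof}
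The function $\kappa$ is non-increasing, it is positive near $0$ by (A2), and $\kappa(h+h') \geq \kappa(h)\kappa(h')$ by the strong Markov property.
Hence $\lambda_1 := -\lim_{h \to \infty}h^{-1}\log\kappa(h)$ exists, and $0 < \kappa(h) \leq \e^{-\lambda_1h}$.
On $\{\tau > t\}$, let $k$ be the largest integer in $[0,t]$ with $S_k < \tau$.
If $k+1 \leq t$, then $S_k < k+1$ and $X$ stays in $(0,x)$ during $[k+1,t]$.
The Markov property at time $k+1$ and Lemma \ref{lem:confine} give
\begin{align*}
\bP_x[\tau > t] \leq \kappa(\lfloor t\rfloor) + C\sum_{0 \leq k \leq t-1}\kappa(k)\,\e^{-(\lambda_0+\eps)(t-k-1)}.
\end{align*}
So $\lambda_1 > \lambda_0$ would contradict the definition of $\lambda_0$.
\end{proof}

\subsection{Limits of the survival function}

Fix an initial distribution $\mu$. Constants may depend on it. For $t \in \bR$, set
\begin{align*}
G(t) := \bP_\mu[\tau > t], \qquad H(t) := \int_0^\infty\e^{-r}G(t+r)\,dr.
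\end{align*}
For a positive function $U$ on $\bR$, put $\Theta_tU := U(t+\cdot)/U(t)$.
Let $\cL$ be the set of limit points of $\Theta_tH$ as $t \to \infty$, for locally uniform convergence.
By a \textit{loop measure} we mean a measure $L = \bP_x[S \in \cdot\,, S < \tau]$, where $x > 0$ and $S$ is a stopping time with $X_S = x$ on $\{S < \tau\}$.

\begin{Prop} \label{prop:limitset}
For every $\delta > 0$ there is $c_\delta > 0$ such that
\begin{align}
G(t+h) \geq c_\delta\,\e^{-(\lambda_0+\delta)h}G(t) \quad (t \in \bR,\ h \geq 0). \label{harnack}
\end{align}
The family $\{\Theta_tH\}_{t \geq 0}$ is relatively compact, and $\cL$ is compact and invariant under $(\Theta_t)_{t \in \bR}$.
Every $U \in \cL$ is positive and non-increasing, satisfies \eqref{harnack}, and has the following properties:
\begin{enumerate}
\item $\Exp(-n) * U \geq 0$ whenever $n$ has compact support in $(0,\infty)$ and $0 \leq n \leq N_{0,x}$ for some $x$.
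\item $U \geq L * U$ for every loop measure $L$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix $x > 0$ and let $G_x(t) := \bP_\mu[\tau > t, S_0 < \tau]$, where $S_0$ is the time of the first visit to $x$.
We have $G_x(0) > 0$ by (A2), and $0 \leq G(t) - G_x(t) \leq C\e^{-(\lambda_0+\eps)t}$ by Lemma \ref{lem:confine}.
By the strong Markov property,
\begin{align}
G_x = \rho_{0,x} * V_x, \qquad V_x(t) := \bP_\mu[t < S_0 < \tau]. \label{factor}
\end{align}
For a loop measure $L$ at $x$ we have $\rho_{0,x} \geq L * \rho_{0,x}$, and hence $G_x \geq L * G_x$.
The choice $S = S_h$ gives $G_x(t+h) \geq \kappa(h)G_x(t)$.
By Lemma \ref{lem:return}, it follows that $G_x(t)/G(t) \to 1$ as $t \to \infty$.
In particular $G_x/G$ is bounded below on $\bR$, and \eqref{harnack} follows.

The function $H$ also satisfies \eqref{harnack}, and $cG \leq H \leq G$.
Since $H' = H - G$ a.e., $\log H$ is Lipschitz, which gives the compactness.
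Let $\Theta_{t_j}H \to U$, and define $H_x$ from $G_x$ as $H$ was defined from $G$.
Then $H_x(t_j+s)/H(t_j) \to U(s)$, and these ratios are bounded by $C\e^{(\lambda_0+1)|s|}$.
If $n$ is as in (i), then $\rho_{0,x}$ is the convolution of $\Exp(n)$ with a finite positive measure, so $\Exp(-n) * H_x \geq 0$ by \eqref{factor}.
Dominated convergence gives (i).
Fatou's lemma, applied to $H_x \geq L * H_x$, gives (ii).
\end{proof}

\begin{Prop} \label{prop:rigid}
Suppose \condS{\lambda} holds, and let $U \in \cL$ satisfy $\int_0^\infty\e^{\lambda's}U(s)\,ds < \infty$ for some $\lambda' > \lambda$.
Then, for a probability measure $\pi$,
\begin{align}
U(s) = \int_{[0,\lambda_0]}\e^{-as}\pi(da) \quad (s \in \bR). \label{mixture}
\end{align}
\end{Prop}

\begin{proof}
Let $u(s) := \int_s^\infty\e^{\lambda'r}U(r)\,dr$ and $n_i(db) := \e^{\lambda'b}1_{[1/i,i]}(b)N_{0,i}(db)$.
Then $M(db) = \e^{\lambda'b}N(db)$ satisfies \eqref{Mcond} with $\eps = \lambda' - \lambda$.
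The bound $u(s-1) \leq Ku(s)$ follows from \eqref{harnack}.
Multiplying the inequality in Proposition \ref{prop:limitset} (i) by $\e^{\lambda'r}$ and integrating over $r > s$, we get $\Exp(-n_i) * u \geq 0$.
So Theorem \ref{thm:CD} applies to $u$, and $U(s) = -\e^{-\lambda's}u'(s)$ is the two-sided Laplace transform of a probability measure.
That measure is carried by $[0,\lambda_0]$ because $U$ is non-increasing and satisfies \eqref{harnack}.
\end{proof}

\subsection{From the lifetime to the position}

By the Markov property,
\begin{align}
\mu_t(g^{(q)}) = 1 - q\int_0^\infty\e^{-qs}\frac{G(t+s)}{G(t)}\,ds \quad (q > 0). \label{residual}
\end{align}
Lemma \ref{lem:continuity} and the continuity theorem for Laplace transforms therefore show that, for $a \in [0,\lambda_0]$,
\begin{align}
\mu_{t_j} \to \nu_a \quad \text{implies} \quad G(t_j+s)/G(t_j) \to \e^{-as} \quad (s \geq 0). \label{easy}
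\end{align}
The next proposition goes in the opposite direction.

\begin{Prop} \label{prop:position}
Suppose $t_j \to \infty$ and $\Theta_{t_j}H \to U$, where $U$ is of the form \eqref{mixture}.
Then $\mu_{t_j} \to \int\nu_a\,\pi'(da)$, where $\pi'$ is the probability measure proportional to $(1+a)\pi(da)$.
\end{Prop}

\begin{proof}
Since $G = H - H'$ a.e., the integrals of $G(t_j+\cdot)/H(t_j)$ over intervals converge to those of $U - U'$.
By monotonicity the functions converge pointwise.
Hence
\begin{align*}
e_j(s) := \frac{G(t_j+s)}{G(t_j)} - \int\e^{-as}\pi'(da) \to 0 \quad (s \in \bR).
\end{align*}
Put $\nu := \int\nu_a\,\pi'(da)$. For a test function $\phi$, define
\begin{align*}
D_j(s,\phi) := \frac{\mu P_{t_j+s}\phi}{G(t_j)} - \int\e^{-as}\nu_a(\phi)\,\pi'(da) \quad (s \geq -t_j),
\end{align*}
and $D_j(s,\phi) := 0$ for $s < -t_j$.
With $\beta := \lambda_0+1$, we have $|e_j(s)| \leq C\e^{\beta|s|}$ and $|D_j(s,\phi)| \leq C\|\phi\|_\infty\e^{\beta|s|}$ by \eqref{harnack}.

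By (F4) with $q = 0$,
\[
\int_t^\infty\mu P_r\phi\,dr = G(t)\,\cW\phi(0) - \mu P_t\cW\phi, \qquad \nu_a(\phi) = a\big(\cW\phi(0) - \nu_a(\cW\phi)\big).
\]
The second identity is also true for $a = 0$.
So on $[-t_j,\infty)$ the function $s \mapsto D_j(s,\cW\phi) - e_j(s)\cW\phi(0)$ is a primitive of $D_j(s,\phi)$.
Let $k$ be a Gaussian density, or a derivative of one. Integration by parts gives
\begin{align*}
\int k(s)D_j(s,\phi)\,ds = -\int k'(s)D_j(s,\cW\phi)\,ds + o(1) \quad (j \to \infty).
\end{align*}
Iterating $r$ times, we get for a Gaussian density $k$
\begin{align*}
\limsup_{j \to \infty}\Big|\int k(s)D_j(s,\phi)\,ds\Big| \leq C\|\cW^r\phi\|_\infty\int|k^{(r)}(s)|\,\e^{\beta|s|}ds.
\end{align*}
If $\phi$ vanishes outside $[0,x)$, then $\|\cW^r\phi\|_\infty \leq \|\phi\|_\infty\overline{W}(0,x)^r/(r-1)!$ by (F1) and (F2).
The last integral is at most $C_k^{r+1}\sqrt{r!}$, by the Cauchy--Schwarz inequality and the norms of the Hermite polynomials.
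Letting $r \to \infty$, we see that $\int k(s)D_j(s,\phi)\,ds \to 0$.

The Gaussian densities, with all means and variances, span a dense subspace of $L^1(\e^{\beta|s|}ds)$.
So the same limit holds for $k(s) = \e^{-qs}1_{\{s \geq 0\}}$ with $q > \beta$.
This says that $\mu_{t_j}(R^{(q)}\phi) \to \nu(R^{(q)}\phi)$.
By Lemma \ref{lem:continuity}, every limit point $\nu'$ of $\mu_{t_j}$ satisfies $\nu'(R^{(q)}\phi) = \nu(R^{(q)}\phi)$.
For continuous $\phi$ we have $qR^{(q)}\phi \to \phi1_{(0,\infty)}$ boundedly as $q \to \infty$, so $\nu' = \nu$ on $(0,\infty)$.
Finally $\nu'(g^{(1)}) = \nu(g^{(1)})$ by \eqref{residual}, which gives $\nu'\{0\} = 0$. Hence $\nu' = \nu$.
\end{proof}

\section{Convergence to quasi-stationary distributions: Non-entrance case} \label{section:main}

We say that $\mu_t \to \nu$ \textit{in density} if there is a Borel set $E \subset [0,\infty)$ with $\mathrm{Leb}(E \cap [0,T]) = o(T)$ such that $\mu_t \to \nu$ as $t \to \infty$ outside $E$. We use the same term for other functions of $t$.
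By the Koopman--von Neumann lemma, this is equivalent to $T^{-1}\int_0^T\mathrm{dist}(\mu_t,\nu)\,dt \to 0$.

We call $X$ \textit{$\lambda_0$-recurrent} if $\bE_1[\e^{\lambda_0\tau}] = \infty$.
We call it \textit{non-lattice} if $\rho_{0,1}$ is not carried by any set $a + d\bZ$.

\begin{Def}
The boundary $\infty$ is \textit{spreading} if \condS{\lambda} holds for every $\lambda > 0$.
By \eqref{LK}, this is the same as \eqref{intro}.
\end{Def}

\begin{Thm} \label{thm:dichotomy}
The following are equivalent:
\begin{enumerate}
\item The boundary $\infty$ is spreading.
\item For every $\lambda \in (0,\lambda_0)$ and $\theta \neq 0$, the function $W^{(-\lambda-i\theta)}(0,\cdot)/W^{(-\lambda)}(0,\cdot)$ is not $m$-essentially bounded on $(0,\infty)$.
\item Every initial distribution with $\mu_T = \mu$ for some $T > 0$ is a QSD.
\item For every initial distribution, $\mathrm{dist}(\mu_t,\overline{\cQ}) \to 0$ in density.
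\end{enumerate}
\end{Thm}

\begin{Thm} \label{thm:yaglom}
Suppose that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item \condS{\lambda} holds for some $\lambda < \lambda_0$, as is the case when $\infty$ is spreading.
\item $X$ is $\lambda_0$-recurrent and non-lattice.
\end{enumerate}
Then $\mu_t \to \nu_{\lambda_0}$ in density if and only if
\begin{align}
\bE_\mu[\e^{\lambda\tau}] < \infty \quad \text{for every } \lambda < \lambda_0. \label{moments}
\end{align}
In particular, the convergence holds for every $\mu$ with bounded support.
On the other hand, if \condS{\lambda_0} fails, then $t \mapsto \mu_t$ is periodic and non-constant for some $\mu$ satisfying \eqref{moments}.
\end{Thm}

The next theorem involves no exceptional set.

\begin{Thm} \label{thm:alltimes}
Let $\mu$ be an initial distribution.
\begin{enumerate}
\item If \condS{\lambda} holds for some $\lambda < 0$, then every limit point of $\mu_t$ as $t \to \infty$ is a mixture $\int_{[0,\lambda_0]}\nu_a\,\pi(da)$.
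\item If \condS{\lambda} holds for some $\lambda < \lambda_0$, then $\mu_t \to \nu_{\lambda_0}$ as $t \to \infty$ if and only if
\[
\sup_{t,h \geq 0}\e^{(\lambda_0-\delta)h}\,\bP_\mu[\tau > t+h \mid \tau > t] < \infty \quad \text{for every } \delta > 0.
\]
\end{enumerate}
\end{Thm}

For instance, (ii) applies as soon as $\bP_\mu[\tau > t]$ is comparable to $t^\alpha\e^{-\lambda_0t}$ for large $t$, for some real $\alpha$.

\begin{Thm} \label{thm:sharp}
The following hold:
\begin{enumerate}
\item Suppose $\infty$ is not spreading.
Then one can add to $X$ jumps from $(0,1]$ to $(1,\infty)$, at a bounded rate, in such a way that for the new process started at $1$ the lifetime has a finite exponential moment, but the conditioned law has no limit in density.
\item There is a process satisfying {\rm (A1)--(A4)} and \condS{-1} such that, for every point mass $\mu$, every element of $\overline{\cQ}$ is a limit point of $\mu_t$ as $t \to \infty$.
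In particular, this process has a spreading boundary and no Yaglom limit.
\end{enumerate}
\end{Thm}

\begin{Rem} \label{rem:examples}
Being spreading is a property of the boundary.
Indeed, for $\lambda < \lambda_0$ the measure $N_{0,x}$ contributes a finite amount to $I(\lambda,\theta)$, and $N_{x,y}$ depends only on the process stopped at $\tau_x$.
So if $\infty$ is spreading, every process satisfying (A1)--(A4) which agrees with $X$ above some level has a Yaglom limit in density.
Theorem \ref{thm:sharp} (i) shows that no weaker condition on the boundary can guarantee this.

For a spectrally positive L\'evy process, $N_{0,x} = xN_{0,1}$, so \condS{\lambda} holds for all $\lambda$ when $X$ is non-lattice.
More generally, suppose that
\begin{align}
\rho_{x_j,x_{j+1}} \geq c_j\alpha \quad \text{and} \quad \sum_jc_j = \infty \label{minor}
\end{align}
for some levels $x_1 < x_2 < \cdots$, constants $c_j \geq 0$ and a non-lattice probability measure $\alpha$.
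Then \condS{-1} holds.
To see this, write $\hat\rho(z) := \int\e^{zb}\rho(db)$ and $d_\theta := \hat\alpha(-1) - |\hat\alpha(-1+i\theta)| > 0$.
For $\rho = \rho_{x_j,x_{j+1}}$ we have $|\hat\rho(-1+i\theta)| \leq (1 - c_jd_\theta)\hat\rho(-1)$, and we take the product over $j$ in \eqref{LK}.

For the Ornstein--Uhlenbeck process $dX_t = dB_t - X_tdt$, the law $\rho_{0,x}$ is that of $\frac12\log(1+2x^2/\xi^2)$ with $\xi$ standard normal.
So $\lambda_0 = 1$, and $x^{-z}\bE_x[\e^{z\tau}] \to \Gamma(\frac{1-z}{2})/\sqrt{\pi} \neq 0$ for $0 < \Re z < 1$.
This boundary is not spreading, but Theorem \ref{thm:yaglom} (b) applies.
\end{Rem}

\begin{Rem}
A lattice process has no Yaglom limit in density, by \eqref{easy}.
So one borderline case is left open by Theorem \ref{thm:yaglom}: $X$ is not $\lambda_0$-recurrent, \condS{\lambda_0} holds, and \condS{\lambda} fails for every $\lambda < \lambda_0$.
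No such gap occurs in Theorem \ref{thm:dichotomy}.
All convergence here is weak convergence, and we make no claim about total variation.
\end{Rem}

\subsection{Periodic orbits}

For complex $\zeta$, put $\nu_\zeta(dy) := \zeta W^{(-\zeta)}(0,y)m(dy)$ on $(0,\infty)$.

\begin{Lem} \label{lem:periodic}
Let $\lambda \in (0,\lambda_0]$, $\theta \neq 0$ and $\zeta := \lambda + i\theta$.
\begin{enumerate}
\item $\e^{-I(\lambda,\theta)}|W^{(-\zeta)}(0,y)| \leq W^{(-\lambda)}(0,y)$ for $m$-a.e.\ $y > 0$.
\item Suppose $|W^{(-\zeta)}(0,\cdot)| \leq CW^{(-\lambda)}(0,\cdot)$ $m$-a.e., and let $0 < c \leq \lambda/(2C|\zeta|)$.
Then $c \leq 1/2$, the measure $\sigma := \nu_\lambda + c\Re\nu_\zeta$ satisfies $\sigma \geq \nu_\lambda/2$, and
\begin{align*}
\sigma P_t = \e^{-\lambda t}\big(\nu_\lambda + c\Re(\e^{-i\theta t}\nu_\zeta)\big), \qquad \sigma P_t1 = \e^{-\lambda t}(1 + c\cos\theta t).
\end{align*}
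In particular, $\mu := \sigma/(1+c)$ satisfies $\mu_{2\pi/|\theta|} = \mu$ and is not a QSD.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $\lambda < \lambda_0$.
By (F4), the measure $R^{(-\zeta)}(x,\cdot)$ has $m$-density $g^{(-\zeta)}(x)W^{(-\zeta)}(0,\cdot)$ on $(0,x)$.
Its total variation measure is dominated by $R^{(-\lambda)}(x,\cdot)$.
Letting $x \to \infty$ and using \eqref{LK}, we get the claim.
The case $\lambda = \lambda_0$ follows by a limit from below, since $I$ is non-decreasing in $\lambda$.

(ii) We have $|\nu_\zeta| \leq (C|\zeta|/\lambda)\nu_\lambda$, so $\nu_\zeta$ is finite and $\sigma \geq \nu_\lambda/2$.
Let $q > 0$ and $z \in \{\lambda,\zeta\}$. By (F1), (F3) and dominated convergence,
\begin{align*}
\frac{W^{(-z)}(0,y)}{W^{(q)}(0,y)} = 1 - \frac{q+z}{z}\int_{(0,y)}\frac{W^{(q)}(u,y)}{W^{(q)}(0,y)}\,\nu_z(du) \xrightarrow[y \to \infty]{} 1 - \frac{q+z}{z}\,\nu_z(g^{(q)}).
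\end{align*}
For $z = \lambda$ the limit is zero by (F5).
By the assumed domination it is also zero for $z = \zeta$.
Thus $\nu_\zeta(g^{(q)}) = \zeta/(q+\zeta)$.
Letting $q \to 0$, we see that $\nu_\zeta$ has total mass one, whence $c \leq 1/2$.
By (F4) and (F1), the $m$-density of $\nu_\zeta R^{(q)}$ is
\begin{align*}
\frac{\zeta}{q+\zeta}W^{(q)}(0,y) - \zeta\,W^{(-\zeta)} \otimes W^{(q)}(0,y) = \frac{\zeta}{q+\zeta}W^{(-\zeta)}(0,y).
\end{align*}
So $\nu_\zeta R^{(q)} = \nu_\zeta/(q+\zeta)$ for all $q > 0$.
By the uniqueness of Laplace transforms and the right-continuity of the paths, $\nu_\zeta P_t = \e^{-\zeta t}\nu_\zeta$.
The remaining assertions follow.
\end{proof}

\subsection{Convergence in density}

Fix $\mu$, and let $\Pi$ be a limit point of the probability measures $T^{-1}\int_0^T\delta_{\Theta_tH}\,dt$ as $T \to \infty$.
By Proposition \ref{prop:limitset}, these measures form a relatively compact family, and $\Pi$ is a $(\Theta_t)$-invariant probability measure on $\cL$.
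The function $\Phi(U) := -\log U(1)$ is continuous and non-negative on $\cL$.
Birkhoff's theorem, applied to $\Theta_1$ and to its inverse, shows that for $\Pi$-a.e.\ $U$ the two limits
\begin{align}
\Lambda(U) := \lim_{s \to \pm\infty}\frac{-\log U(s)}{s} \label{exponent}
\end{align}
exist and are equal to the conditional expectation of $\Phi$ given the $\Theta_1$-invariant sets.
By \eqref{harnack}, $0 \leq \Lambda \leq \lambda_0$.

\begin{Lem} \label{lem:stationary}
For $\Pi$-a.e.\ $U$, we have $U(s) = \e^{-\Lambda(U)s}$ for all $s$, provided that either $\Lambda(U) = 0$, or \condS{\lambda} holds for some $\lambda < \Lambda(U)$.
\end{Lem}

\begin{proof}
On the invariant set $\{\Lambda = 0\}$, the non-negative functions $\Phi \circ \Theta_k$, $k \in \bZ$, have integral zero.
So a.e.\ on this set $U(k) = 1$ for all $k \in \bZ$, and $U \equiv 1$ by monotonicity.
In the second case, Proposition \ref{prop:rigid} applies with any $\lambda' \in (\lambda,\Lambda(U))$.
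For a function of the form \eqref{mixture}, the two limits in \eqref{exponent} are the two ends of the support of $\pi$. Hence $\pi$ is a point mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
(i) $\Rightarrow$ (iv).
By Lemma \ref{lem:stationary}, every limit point $\Pi$ is carried by the compact set $\mathcal{E}$ of the functions $\e^{-as}$, $a \in [0,\lambda_0]$.
So the Ces\`aro means of $\mathrm{dist}(\Theta_tH,\mathcal{E})$ tend to zero, and this distance tends to zero in density.
Any sequence of non-exceptional times tending to infinity has a subsequence along which $\Theta_tH$ converges to some $\e^{-as}$.
Along it, $\mu_t \to \nu_a$ by Proposition \ref{prop:position}.

(iv) $\Rightarrow$ (iii).
If $\mu_T = \mu$, then $\mathrm{dist}(\mu_t,\overline{\cQ})$ is periodic, so it vanishes for a.e.\ $t$.
Thus some $\mu_t$ is a QSD, and $\mu = \mu_{kT} = \mu_t$ for integers $k \geq t/T$.

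The implications (iii) $\Rightarrow$ (ii) and (ii) $\Rightarrow$ (i) follow by contraposition from parts (ii) and (i) of Lemma \ref{lem:periodic}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:yaglom}]
By \eqref{harnack}, condition \eqref{moments} is equivalent to $t^{-1}\log G(t) \to -\lambda_0$.
It holds when $\mu$ has bounded support, because $g^{(-\lambda)}$ is non-decreasing for $\lambda \geq 0$.

Suppose $\mu_t \to \nu_{\lambda_0}$ in density.
The function $\log(G(t)/G(t+1))$ is bounded by \eqref{harnack}, and it tends to $\lambda_0$ in density by \eqref{easy}.
Taking Ces\`aro means, we obtain \eqref{moments}.

Conversely, assume \eqref{moments}. Then
\begin{align*}
\int\Lambda\,d\Pi = \int\Phi\,d\Pi = \lim_{T \to \infty}\frac1T\int_0^T\log\frac{H(t)}{H(t+1)}\,dt = \lambda_0,
\end{align*}
so $\Lambda = \lambda_0$ $\Pi$-a.s.
As in the previous proof, it suffices to show that $U(s) = \e^{-\lambda_0s}$ for $\Pi$-a.e.\ $U$.
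In case (a) this is Lemma \ref{lem:stationary}.

Consider case (b).
Let $\Gamma$ be the set of $b \in \bR$ such that $U(b) = \e^{-\lambda_0b}$ $\Pi$-a.s.
By the invariance of $\Pi$, it is a closed subgroup of $\bR$, and we must show that $\Gamma = \bR$.
Fix $y \in (0,1)$, and let $L$ be the loop measure at $1$ defined by the first return to $1$ after $\tau_y$.
Then $L = \rho_{y,1} * L'$, where $L' := \bP_y[\tau_1 \in \cdot\,, \tau_1 < \tau] \neq 0$.
With the notation of Remark \ref{rem:examples}, we have for $\lambda < \lambda_0$
\begin{align*}
(1 - \hat L(\lambda))\,\bE_1[\e^{\lambda\tau}] = \hat\rho_{y,1}(\lambda)\,\bE_y[\e^{\lambda\tau}, \tau < \tau_1].
\end{align*}
So $\hat L(\lambda_0) \leq 1$, and hence $\hat\rho_{y,1}(\lambda_0) < \infty$.
By Lemma \ref{lem:confine}, the right side stays bounded as $\lambda \uparrow \lambda_0$.
Recurrence therefore gives $\hat L(\lambda_0) = 1$.

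The function $b \mapsto \int\log U(-b)\,\Pi(dU)$ is continuous and additive, so it equals $\lambda_0b$.
Proposition \ref{prop:limitset} (ii) and Jensen's inequality now give
\begin{align*}
1 \geq \int L(db)\int U(-b)\,\Pi(dU) \geq \int\e^{\lambda_0b}L(db) = 1.
\end{align*}
Equality in Jensen's inequality shows that $\Gamma$ contains the support of $L$.
So $\rho_{y,1}$ is carried by a coset of $\Gamma$.
If $\Gamma \subset d\bZ$ for some $d > 0$, then $|\hat\rho_{y,1}(2\pi i/d)| = 1$ for all $y \in (0,1)$.
Letting $y \to 0$, we find that $\rho_{0,1}$ is lattice, a contradiction.
Hence $\Gamma = \bR$.

The last assertion of the theorem is Lemma \ref{lem:periodic} with $\lambda = \lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alltimes}]
(i) Proposition \ref{prop:rigid} with $\lambda' \in (\lambda,0)$ applies to every $U \in \cL$.
We conclude by compactness and Proposition \ref{prop:position}.

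(ii) If the bound holds, every $U \in \cL$ satisfies $U(s) \leq C_\delta\e^{-(\lambda_0-\delta)s}$ for $s \geq 0$ and all $\delta > 0$.
By Proposition \ref{prop:rigid}, $U$ is of the form \eqref{mixture}, and then $\pi = \delta_{\lambda_0}$.
So $\mu_t \to \nu_{\lambda_0}$ by Proposition \ref{prop:position}.
Conversely, the convergence gives $G(t+1)/G(t) \to \e^{-\lambda_0}$ by \eqref{easy}, which implies the bound.
\end{proof}

\subsection{Processes without a Yaglom limit} \label{section:examples}

For the first part of Theorem \ref{thm:sharp}, we let the process jump onto a mixture of periodic orbits.

\begin{proof}[Proof of Theorem \ref{thm:sharp} (i)]
Choose $\lambda \in (0,\lambda_0)$ and $\theta \neq 0$ with $I(\lambda,\theta) < \infty$.
By Lemma \ref{lem:periodic}, there is $c \in (0,1/2]$ such that, for all $a \in [\lambda/2,\lambda]$, the measure $\sigma_a := \nu_a + c\Re\nu_{a+i\theta}$ satisfies $\sigma_a \geq \nu_a/2$ and $\sigma_aP_t1 = \e^{-at}(1 + c\cos\theta t)$.
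Put $Q_t := P_t1$ and $k(t) := \bP_1[X_t \leq 1, \tau > t]$. Note that
\begin{align*}
k(t) \leq Q_t(1) = \sup_{y \leq 1}Q_t(y) = O(\e^{-\lambda t}).
\end{align*}
The function $\hat k(z) := \int_0^\infty\e^{zt}k(t)\,dt$ is analytic for $\Re z < \lambda_0$ and not identically zero.
So we can fix $a_0 \in (\lambda/2,\lambda)$ with $\hat k(a_0+i\theta) \neq 0$.
Let $\eta$ be the restriction of $\int_{a_0}^\lambda(a-a_0)\sigma_a\,da$ to $(1,\infty)$, normalized to mass one.
For a constant $C_0 > 0$,
\begin{align*}
\eta(Q_t) = (1 + c\cos\theta t + o(1))\,w(t), \qquad w(t) := C_0(1+t)^{-2}\e^{-a_0t}.
\end{align*}
Below, $*$ is convolution on $[0,\infty)$. We have $w * w \leq Cw$.

Let $X'$ be the process $X$ with extra jumps, which occur at rate $\eps$ while it is in $(0,1]$ and send it to a point of law $\eta$.
We mark its quantities with a prime.
With $Bf(y) := 1_{(0,1]}(y)(\eta(f) - f(y))$, Duhamel's formula reads
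\begin{align}
Q'_t = Q_t + \eps\int_0^tP_sBQ'_{t-s}\,ds. \label{duhamel}
\end{align}
Let $\gamma'(t) := \eta(Q'_t) + \sup_{y \leq 1}Q'_t(y)$, and define $\gamma$ in the same way from $Q_t$.
Then $|BQ'_t| \leq \gamma'(t)$, so $\gamma' \leq \gamma + \eps\,\gamma * \gamma'$.
Since $\gamma \leq Cw$, iteration gives $\gamma' \leq 2Cw$ for all small $\eps$.
Inserting this in \eqref{duhamel}, we obtain
\[
BQ'_t = 1_{(0,1]}\big(\eta(Q_t) + O(\eps w(t)) + O(\e^{-\lambda t})\big),
\]
with constants independent of $\eps$.
We use \eqref{duhamel} once more, together with dominated convergence and the bound $w(t-s)/w(t) \leq (1+s)^2\e^{a_0s}$. This gives
\begin{align*}
\limsup_{t \to \infty}\Big|\frac{Q'_t(1)}{\eps w(t)} - \Psi(t)\Big| \leq C\eps, \qquad \Psi(t) := \hat k(a_0) + c\Re\big(\e^{-i\theta t}\hat k(a_0+i\theta)\big).
\end{align*}
In particular, the lifetime of $X'$ has exponential moments of every order less than $a_0$.

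The function $\Psi$ is positive, periodic and non-constant.
Let $g'(y) := \bE'_y[\e^{-\tau}]$, and let $\mu'_t$ be the conditioned law of $X'$ started at $1$.
By \eqref{residual}, for large $t$ the number $\mu'_t(g')$ is within $O(\eps)$ of
\begin{align*}
1 - \frac{1}{\Psi(t)}\Big(\frac{\hat k(a_0)}{1+a_0} + c\Re\frac{\e^{-i\theta t}\hat k(a_0+i\theta)}{1+a_0+i\theta}\Big).
\end{align*}
This is a non-constant continuous periodic function which does not depend on $\eps$.
So for small $\eps$, the function $\mu'_t(g')$ has no limit in density.
By \eqref{duhamel} we have $g' = g^{(1)} + \eps R^{(1)}Bg'$, which is continuous on $[0,\infty]$ by Lemma \ref{lem:continuity}.
Hence $\mu'_t$ has no limit in density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (ii)]
Let $X$ move down at unit speed, be absorbed at $0$, and have two kinds of jumps.
At $y > 0$, it jumps up by a uniform amount in $(0,1)$ at rate $b/(1+y)$, where $b := 1/30$.
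While in $(0,1]$, it also jumps to $x_k$ at rate $\eps_k$, for each $k \geq 1$.
Here $1 < x_1 < x_2 < \cdots$ will be chosen below, and
\begin{align*}
\eps_k := 2^{-k-2}/f_1(x_k), \qquad f_\lambda(y) := (1+y)\e^{\lambda y}.
\end{align*}
The total jump rate is at most one.
So $X$ is a Hunt process, and it satisfies (A1) and (A3) with $m = \mathrm{Leb} + \delta_0$.

For $\lambda \in [1,2]$ and $z \in (0,1)$, we have $f_\lambda(y+z) \leq 2\e^2f_\lambda(y)$, and $2\e^2b \leq 1/2$.
Hence the generator $\mathcal{A}$ satisfies
\begin{align*}
\mathcal{A}f_\lambda(y) \leq -\lambda f_\lambda(y) - \tfrac12\e^{\lambda y} + \sum_k\eps_kf_\lambda(x_k) \quad (y > 0).
\end{align*}
If the sum is at most $1/2$, then $\e^{\lambda(t \wedge \tau)}f_\lambda(X_{t \wedge \tau})$ is a supermartingale, and $\bP_y[\tau > t] \leq f_\lambda(y)\e^{-\lambda t}$.
For $\lambda = 1$ the sum is $1/4$, so $\lambda_0 \geq 1$.
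The small jumps give irreducibility, and $\tau \geq y$ under $\bP_y$. Thus (A2) and (A4) hold.
By considering the paths with exactly one jump, we see that
\[
\rho_{j,j+1} \geq \frac{b\,\e^{-2b}}{j+2}\,\mathrm{Leb}|_{(1,2)} \quad (j \geq 1).
\]
So \eqref{minor} holds, and with it \condS{-1}.

We now choose the $x_k$.
Given $x_1,\dots,x_{k-1}$, take $\lambda_k \in (1,2]$ with $\sum_{j < k}\eps_jf_{\lambda_k}(x_j) \leq 1/2$.
Since $\lambda_k > 1$, we can take $x_k$ so large that $t_k := x_k - k$ satisfies $t_k \geq k$ and $\e^{-\lambda_kt_k} \leq \eps_k/k$.

Fix $y > 0$, and let $\mu = \delta_y$ and $k \geq y$.
A jump to some $x_j$ with $j \geq k$ by time $t_k$ forces $\tau > t_k$ and $X_{t_k} \geq k$.
The first jump of $X$ is a jump to $x_k$ with probability at least $\eps_k(y \wedge 1)\e^{-y}$, and it then occurs before time $y$.
The supermartingale bound, applied to the process without the jumps to $x_j$ for $j \geq k$, gives
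\[
\bP_y[X_{t_k} < k, \tau > t_k] \leq f_2(y)\,\e^{-\lambda_kt_k} \leq f_2(y)\,\eps_k/k.
\]
Therefore $\mu_{t_k}[0,k) = O(1/k)$, and $\mu_{t_k} \to \nu_0$.
By Theorem \ref{thm:yaglom}, $\nu_{\lambda_0}$ is also a limit point.

Finally, let $a \in (0,\lambda_0)$ and consider the continuous function $\varphi(t) := \log(H(t)/H(t+1))$.
By \eqref{easy}, $\varphi(t_k+s) \to 0$ locally uniformly in $s \geq 0$, while $\varphi \to \lambda_0$ in density.
So for large $k$ the time $r_k := \inf\{t \geq t_k \mid \varphi(t) = a\}$ is finite, and $r_k - t_k \to \infty$.
Let $U$ be a limit point of $\Theta_{r_k}H$.
By Proposition \ref{prop:rigid}, it is of the form \eqref{mixture}.
It satisfies $\log(U(s)/U(s+1)) \leq a$ for $s \leq 0$, with equality at $s = 0$.
Letting $s \to -\infty$, we see that $\pi$ is carried by $[0,a]$, and then $U(1) = \e^{-a}$ forces $\pi = \delta_a$.
By Proposition \ref{prop:position}, $\mu_{r_k} \to \nu_a$.
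\end{proof}

\appendix
\section{The proof of Lemma \ref{lem:kronecker}} \label{appendix}

Let $\eta > 0$. For an integer $d \geq 1$, we keep only the indices $k \leq d$, and put $\sigma_k^2 := \eta^2\gamma_k^2(M_k \wedge d)$.
For a real vector $z = (z_k)$ and $y \in \bR$, define
\begin{align*}
\phi(z,y) := \exp\Big(-\sum_k\frac{z_k^2}{\sigma_k^2} - \frac{y^2}{\eta^2}\Big), \qquad F(z,y) := \sum_j\phi(z - j,\,y - j \cdot m),
\end{align*}
where $j$ runs over the integer vectors and $j \cdot m := \sum_kj_km_k$.
Thus $F$ is the periodization of $\phi$ over the discrete group $\mathcal{G}$ of the vectors $(j, j \cdot m)$.
Write $\phi = \psi * \psi$ with a centered Gaussian function $\psi$, and let $\tilde\psi$ be the periodization of $\psi$.
Then $F(x-x') = \int\tilde\psi(x+\xi)\tilde\psi(x'+\xi)\,d\xi$, with the integral over a fundamental domain of $\mathcal{G}$.
So $F$ is positive definite, and in particular $F \leq F(0)$.
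Also $\phi(x-v) + \phi(x+v) \geq 2\phi(x)\phi(v)$, and summation over $v \in \mathcal{G}$ gives $F(x) \geq \phi(x)F(0)$.

By Bochner's theorem, $f_d(y) := F(0,y)/F(0)$ is the characteristic function of a symmetric probability measure $p_d$ on $\bR$.
Let $e_k$ be the $k$-th unit vector. Since $F(0,m_k) = F(-e_k,0)$, we have
\begin{align*}
f_d(y) \geq \e^{-y^2/\eta^2}, \qquad \int(1 - \cos\theta m_k)\,p_d(d\theta) = 1 - f_d(m_k) \leq \sigma_k^{-2}.
\end{align*}
The first bound shows that $(p_d)$ is tight.
Multiply the second by $\gamma_k\sigma_k^2$ and sum over $k$.
By monotone convergence, every limit point $p$ of $(p_d)$ satisfies
\begin{align*}
\eta^2\int\sum_k\gamma_k^3M_k(1 - \cos\theta m_k)\,p(d\theta) \leq \sum_k\gamma_k < \infty.
\end{align*}
The hypothesis forces $p = \delta_0$. Hence $f_d(h) \to 1$, and we fix $d$ with $f_d(h) \geq 1/2$.

Let $j$ be a random integer vector whose probabilities are proportional to the terms of $F(0,h)$.
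Completing the square, we get
\begin{align*}
\bE\big[\e^{\pm2j_k/\sigma_k}\big] = \e\,\frac{F(\pm\sigma_ke_k,h)}{F(0,h)} \leq 2\e, \qquad
\bE\big[\e^{\pm2(j \cdot m - h)/\eta}\big] = \e\,\frac{F(0,h\pm\eta)}{F(0,h)} \leq 2\e.
\end{align*}
Since $|x| \leq \cosh x$, it follows that $\bE|j_k| \leq \e\sigma_k$ and $\bE|j \cdot m - h| \leq \e\eta$.
As $\sigma_kM_k^{-1/2} \leq \eta\gamma_k$, some integer vector $j$ satisfies
\begin{align*}
|h - j \cdot m| + \sum_k|j_k|M_k^{-1/2} \leq \e\eta\Big(1 + \sum_k\gamma_k\Big).
\end{align*}
Since $\eta$ was arbitrary, the lemma follows. \qed

\end{document}
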